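\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Biharmonic Steklov eigenvalues on Lipschitz domains]{The Weyl-type asymptotic formula for biharmonic Steklov eigenvalues on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Weyl-type asymptotic formula for the biharmonic Steklov eigenvalues on every bounded Lipschitz domain in a Riemannian manifold whose metric satisfies a square Dini condition. It was previously known for $C^{1,1}$ boundaries and Lipschitz metrics. The Lipschitz condition is optimal: for every weaker modulus of continuity there is a domain with that modulus, with finite boundary area and discrete spectrum, for which the formula fails. On $C^1$ domains of dimension $n\ge3$ we allow every non-negative weight in $L^{n-1}$, which is again optimal. The positive results follow from a theorem for arbitrary domains on which harmonic functions satisfy a boundary layer inequality.
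\end{abstract}

\maketitle

\section{Introduction}

The leading term of a Weyl-type formula involves only a volume or an area. It therefore makes sense on very rough domains, and one wants to know how much smoothness is needed for the formula to be true. We answer this question for the biharmonic Steklov problem.

Let $\M$ be a connected smooth manifold of dimension $n\ge2$ with a continuous Riemannian metric $g$, and put $d=n-1$. Let $\Omega\subset\M$ be a bounded domain, that is, a relatively compact connected open set with $\overline\Omega\neq\M$. Given a weight $\varrho\ge0$ on $\partial\Omega$, we consider
\begin{equation}\label{prob}
\begin{cases}
\Delta^2u=0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,\\
\Delta u+\lambda\varrho\,\partial_\nu u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Delta$ is the Laplace--Beltrami operator and $\nu$ is the inward unit normal. The energy space of the problem is
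\[
\V=\{u\in H^1_0(\Omega):\Delta u\in L^2(\Omega)\},\qquad \|u\|_\V=\|\Delta u\|_{L^2(\Omega)} .
\]
Write $dV$ and $d\sigma$ for the Riemannian volume and area. The normal derivative of $u\in\V$ is defined by Green's formula
\begin{equation}\label{green}
\int_{\partial\Omega}f\,\partial_\nu u\,d\sigma=-\int_\Omega(f\Delta u+\nabla f\cdot\nabla u)\,dV\qquad\text{for all Lipschitz }f,
\end{equation}
and $\lambda$ is an eigenvalue if some $u\in\V\setminus\{0\}$ satisfies
\begin{equation}\label{weak}
\int_\Omega\Delta u\,\Delta\phi\,dV=\lambda\int_{\partial\Omega}\varrho\,\partial_\nu u\,\partial_\nu\phi\,d\sigma\qquad\text{for all }\phi\in\V .
\end{equation}
We let $A(\tau)$ be the number of eigenvalues $\lambda_k\le\tau$, counted with multiplicity.

If $\partial\Omega$ is $C^{1,1}$ and $g$ is Lipschitz, then $\V=H^2\cap H^1_0$ and \eqref{weak} is the usual formulation. On rougher domains one has to use $\V$, as in \cite{Au}. Indeed, Filonov constructed a $C^{1,1/2}$ domain with $H^2\cap H^1_0=H^2_0$ (see \cite{Co}), and there the $H^2$ formulation has no eigenvalues.

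Problem \eqref{prob} was studied by Kuttler and Sigillito \cite{KS}, and it is tied to estimates for harmonic functions by Fichera's duality principle \cite{Fi}. For the harmonic Steklov problem, Weyl's law is due to Sandgren \cite{Sa} for $C^2$ boundaries and to Agranovich \cite{Ag} for $C^1$ boundaries. The Lipschitz case was settled by Karpukhin, Lagac\'e and Polterovich \cite{KLP} for surfaces and by Rozenblum \cite{Ro} in all dimensions. For \eqref{prob}, Liu \cite{Liu1} gave the formula
\begin{equation}\label{weyl}
\lim_{\tau\to+\infty}\frac{A(\tau)}{\tau^{n-1}}=\frac{\omega_{n-1}}{(4\pi)^{n-1}}\int_{\partial\Omega}\varrho^{n-1}\,d\sigma
\end{equation}
for $C^2$ boundaries and bounded weights. Here $\omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$. A remainder estimate for smooth data is in \cite{Liu2}. Recently Fern\'andez Bonder, Pinasco and Salort \cite{FPS} pointed out errors in the bracketing argument of \cite{Liu1}. They proved \eqref{weyl} for $C^{1,1}$ boundaries, Lipschitz metrics and $\varrho\in L^r$ with $r>n-1$. To our knowledge this is the most general earlier result. Its proof compares \eqref{prob} with the harmonic problem through a defining function with bounded second derivatives, which is not available on a Lipschitz domain.

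We call $g$ \emph{square Dini} if, in local coordinates, it has a non-decreasing modulus of continuity $\varpi$ with $\int_0^1\varpi(t)^2\,dt/t<\infty$. Every H\"older continuous metric is square Dini. Our main result is as follows.

\begin{theorem}\label{main}
Let $g$ be square Dini and let $\Omega$ be a bounded Lipschitz domain. There is $r_0=r_0(\Omega,g)<\infty$ such that, for every non-negative $\varrho\in L^{r_0}(\partial\Omega)$, and in particular for every bounded one, the spectrum of \eqref{prob} is discrete and \eqref{weyl} holds.

If $\partial\Omega$ is of class $C^1$, one can take $r_0=n-1$ when $n\ge3$, and any $r_0>1$ when $n=2$.
\end{theorem}

\begin{corollary}\label{cor}
Let $g$ and $\Omega$ be as in Theorem \ref{main} and let $\varrho\equiv1$. Then
\[
\lambda_k\sim4\pi\Big(\frac{k}{\omega_{n-1}\,\sigma(\partial\Omega)}\Big)^{1/(n-1)}\qquad\text{as }k\to\infty .
\]
\end{corollary}

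Theorem \ref{main} is a case of a statement in which the boundary need not be a graph. Call $x\in\partial\Omega$ a \emph{tangent point} if there are coordinates $X$ centred at $x$, with $g_{ij}(x)=\delta_{ij}$, such that for every $\epsilon>0$
\begin{equation}\label{tangent}
\{X_n>\epsilon|X|\}\subset\Omega\subset\{X_n>-\epsilon|X|\}\qquad\text{in some neighbourhood of }x .
\end{equation}
Let $\Gamma$ be the set of tangent points. From now on $\sigma$ is the $d$-dimensional Hausdorff measure restricted to $\Gamma$. On a Lipschitz domain almost every boundary point is in $\Gamma$, so this is the usual area. Put $\delta=\dist(\cdot,\partial\Omega)$. For a Lipschitz function $f$, let $Pf$ be the harmonic function with $Pf-f\in H^1_0(\Omega)$. Consider the boundary layer inequality
\begin{equation}\tag{$L_p$}
\int_{\Omega\cap\{\delta<t\}}|Pf|^p\,dV\le Ct\int_\Gamma|f|^p\,d\sigma\qquad\text{for all }t>0\text{ and all Lipschitz }f .
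\end{equation}

\begin{theorem}\label{general}
Let $g$ be continuous and let $\Omega$ be a bounded domain with $\sigma(\Gamma)<\infty$. Suppose that $(L_p)$ holds for some $p\in(1,2)$. Let $0\le\varrho\in L^r(\Gamma)$, where $n-1\le r<\infty$ and $r>p/(2-p)$. Then
\begin{equation}\label{clr}
A(\tau)\le C\|\varrho\|_{L^r}^{n-1}\tau^{n-1}\qquad\text{for all }\tau>0,
\end{equation}
with $C$ independent of $\varrho$, and \eqref{weyl} holds.
\end{theorem}

Finally, the Lipschitz condition in Theorem \ref{main} cannot be replaced by any weaker modulus of continuity.

\begin{theorem}\label{sharp}
Let $n\ge2$, and let $\Lambda:(0,\infty)\to[1,\infty)$ satisfy $\Lambda(t)\to\infty$ as $t\to0$. There is a bounded domain $\Omega$ in the flat manifold $\R^2\times\mathbb T^{n-2}$ with the following properties.
\begin{enumerate}
\item[(i)] The boundary has finite area, and locally $\Omega$ is the region above the graph of a function $\psi$ with $|\psi(x)-\psi(y)|\le C|x-y|\Lambda(|x-y|)$.
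\item[(ii)] The map $\partial_\nu:\V\to L^2(\partial\Omega)$ is well defined and compact, so the spectrum of \eqref{prob} with $\varrho\equiv1$ is discrete.
\item[(iii)] For $\varrho\equiv1$ one has $\limsup_{\tau\to+\infty}A(\tau)/\tau^{n-1}=\infty$.
\end{enumerate}
\end{theorem}

Here is the idea of the proof of Theorem \ref{general}. By duality, the numbers $\lambda_k^{-1/2}$ are the singular values of $P\varrho^{1/2}:L^2(\Gamma)\to L^2(\Omega)$. The layer inequality gives \eqref{clr}, which lets us discard any part of the boundary of small area, in the manner of Birman and Solomyak \cite{BS}. It also shows that, at the spectral level $\tau$, only points at distance comparable to $1/\tau$ from the boundary matter. We then prove that near almost every boundary point the rescaled Poisson kernel converges \emph{in norm} to that of a half-space. This allows us to replace the Poisson kernel by an explicit one, whose singular values are counted by computing traces of powers. We do not use the results of \cite{Liu1}, \cite{FPS} or \cite{Ro}.

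Section 2 contains the trace lemmas and the verification of $(L_p)$ on Lipschitz domains. Section 3 proves \eqref{clr}. Section 4 studies the Poisson kernel near a typical boundary point. Section 5 establishes the asymptotic formula for a special class of weights. The main results are proved in Section 6.

\section{Trace lemmas}

Only a neighbourhood of $\overline\Omega$ matters, so we may take $\M$ compact. We omit $dV$ from volume integrals. In coordinates, $\Delta u=0$ is a uniformly elliptic equation in divergence form. We use the maximum principle, Caccioppoli's inequality and the De Giorgi--Nash--Moser estimates \cite[Chapter 8]{GT}.

Let $F$ be compact, let $f$ be Lipschitz and supported in $F$, and extend $u=Pf$ by zero. Then $\eta u\in H^1_0(\Omega)$ for every Lipschitz $\eta$ supported away from $F$, and $|u|$ is a subsolution in $\M\setminus F$. Hence, for $1\le p\le2$ and every ball $B=B(X,t)$ with $2B\cap F=\emptyset$,
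\begin{equation}\label{local}
\sup_B|u|^p\le Ct^{-n}\int_{2B}|u|^p,\qquad
\int_{\theta B}|\nabla u|^2\le\frac{C}{(\theta'-\theta)^2t^2}\int_{\theta'B}u^2\quad(1\le\theta<\theta'\le2).
\end{equation}

From here to the end of Section 5, except in Lemma \ref{lip}, we assume the hypotheses of Theorem \ref{general}. We put
\[
q=\frac p{p-1}>2,\qquad\gamma=\frac p{2-p}>1,\qquad\delta_F=\dist(\cdot,F).
\]

\begin{lemma}\label{kernel}
\begin{enumerate}
\item[(a)] $P$ extends to $L^p(\Gamma)$, and $(L_p)$ and $(L_2)$ hold for the extension. Moreover,
\[
Pf(X)=\int_\Gamma k(X,y)f(y)\,d\sigma(y),\qquad k\ge0,\qquad\int_\Gamma k(X,y)\,d\sigma(y)=1 .
\]
\item[(b)] If $F\subset\partial\Omega$ is compact and $f\in L^p(\Gamma)$ vanishes off $F$, then $u=Pf$ satisfies \eqref{local}. Also
\begin{equation}\label{kbound}
\|k(X,\cdot)\|_{L^q(F)}\le C\delta_F(X)^{-d/p}\qquad(X\in\Omega).
\end{equation}
\item[(c)] For $u\in\V$, formula \eqref{green} holds with $\partial_\nu u=-P^*\Delta u\in L^2(\Gamma)$.
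\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lipschitz functions are dense in $L^p(\Gamma)$, so $P$ extends by $(L_p)$. By interior estimates, $f\mapsto Pf(X)$ is a bounded positive functional on $L^p(\Gamma)$ that depends continuously on $X$. This gives $k$, and $P1=1$ gives its integral. Jensen's inequality yields $|Pf|^2\le(P|f|^{2/p})^p$, and $(L_2)$ follows.

(b) Approximate $f$ in $L^p$ by Lipschitz functions supported in shrinking neighbourhoods of $F$. By \eqref{local}, their harmonic extensions converge locally uniformly and in $H^1_{\rm loc}(\M\setminus F)$. So \eqref{local} passes to the limit. Take $t=\delta_F(X)/4$ and use $(L_p)$ together with $\delta\le\delta_F$. This gives $|Pf(X)|^p\le C\delta_F(X)^{-d}\|f\|_p^p$, which is \eqref{kbound}.

(c) For Lipschitz $f$ we have $Pf-f\in H^1_0(\Omega)$ and $\int_\Omega\nabla Pf\cdot\nabla u=0$. Hence $\int_\Omega(Pf-f)\Delta u=\int_\Omega\nabla f\cdot\nabla u$, and the right side of \eqref{green} equals $-\int_\Omega Pf\,\Delta u$.
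\end{proof}

To verify $(L_p)$ we quote known results for $\operatorname{div}(a\nabla u)=0$, where $a$ is real, symmetric, bounded and uniformly elliptic in a bounded Lipschitz domain $D\subset\R^n$. Say that $(D_p)$ holds if the non-tangential maximal function of the solution with continuous data $f$ satisfies $\|u^*\|_{L^p(\partial D)}\le C\|f\|_{L^p(\partial D)}$. Let $\delta_D=\dist(\cdot,\partial D)$ and $B_X=B(X,\delta_D(X)/2)$. Say that a function $e\ge0$ is \emph{vanishing Carleson} if
\[
\sup_{x\in\partial D}\ t^{-d}\int_{D\cap B(x,t)}\frac{e^2}{\delta_D}\,dX\longrightarrow0\qquad\text{as }t\to0 .
\]
\begin{enumerate}
\item[(A)] If $D$ is the unit ball and $a$ is independent of the radial variable, then $(D_2)$ holds \cite{JK}; see also \cite[Chapter 2]{Ke}.
\item[(B)] If $D$ is the unit ball, $(D_2)$ holds for $a_0$, and $\sup_{B_X}|a-a_0|$ is vanishing Carleson, then $(D_2)$ holds for $a$ \cite{Da}.
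\item[(C)] In the unit ball, $(D_2)$ implies $(D_p)$ for some $p<2$ \cite[Chapter 1]{Ke}.
\item[(D)] If $D$ is of class $C^1$ and the oscillation of $a$ on $B_X$ is vanishing Carleson, then $(D_p)$ holds for all $p\in(1,\infty)$ \cite{DPP}.
\end{enumerate}

\begin{lemma}\label{lip}
Let $g$ be square Dini. A bounded Lipschitz domain satisfies $(L_p)$ for some $p\in(1,2)$. A bounded $C^1$ domain satisfies $(L_p)$ for every $p\in(1,2)$.
\end{lemma}

\begin{proof}
Each boundary point has a neighbourhood $U$ with $\Omega\cap U=D\cap U$, where $D\subset\Omega$ is a Lipschitz domain in a coordinate chart, star-shaped with respect to a ball. Map $D$ onto the unit ball by the radial bi-Lipschitz map that is homogeneous of degree one. Its Jacobian matrix does not depend on the radial variable. So the transformed coefficients $a$ satisfy $|a(X)-a_0(X)|\le C\varpi(C(1-|X|))$, where $a_0$ is radially independent and is obtained by freezing $g$ at $\partial D$. By the square Dini condition, (A), (B) and (C) give $(D_p)$ in $D$ for some $p<2$. Finitely many such $U$ cover $\partial\Omega$, and we take the largest of the exponents. In the $C^1$ case we choose $D$ of class $C^1$ and use (D).

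By a partition of unity, it suffices to prove $(L_p)$ for $f$ supported in a fixed ball $B$ with $\overline{4B}\subset U$. Let $u$ be the harmonic extension of $f$ to $D$. By $(D_p)$ and Fubini's theorem,
\begin{equation}\label{layerD}
\int_{D\cap\{\delta_D<t\}}|u|^p\le Ct\|f\|_p^p\qquad(t>0).
\end{equation}
Take a cut-off $\eta$ supported in $3B$ and equal to $1$ on $2B$. The function $w=Pf-\eta u\in H^1_0(\Omega)$ satisfies $\Delta w=-\operatorname{div}(u\nabla\eta)-\nabla u\cdot\nabla\eta$. By \eqref{local} in $D$ and \eqref{layerD}, we get $\|w\|_{H^1}\le C\|f\|_p$, and hence $\|Pf\|_{L^p(\Omega)}\le C\|f\|_p$.

Now \eqref{local} in $\Omega$ gives $|Pf|\le C\|f\|_p$ on $\Omega\setminus2B$. The maximum principle for $Pf-u$ in $D$ then gives $|Pf|\le1_D|u|+C\|f\|_p$ in all of $\Omega$. The layer $\Omega\cap\{\delta<t\}$ has volume at most $Ct$, and $\delta_D\le C\delta$ in $D$. So $(L_p)$ follows from \eqref{layerD}.
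\end{proof}

\section{Compact transformations and eigenvalue estimates}

For a bounded operator $T$ between Hilbert spaces, let $s_1(T)\ge s_2(T)\ge\cdots$ be its approximation numbers. They are the singular values when $T$ is compact. Put $N(s,T)=\#\{j:s_j(T)\ge s\}$, and let $\Sch_m$ denote the Schatten classes. Recall that
\begin{equation}\label{fan}
N(s+s',T+T')\le N(s,T)+N(s',T'),\qquad N(s,T)\le s^{-m}\|T\|_{\Sch_m}^m .
\end{equation}
Also $N(s,T)\le j$ if $T$ has norm less than $s$ on a subspace of codimension $j$.

Set $Sf=P(\varrho^{1/2}f)$ for $f\in L^2(\Gamma)$. This is defined because $\|\varrho^{1/2}f\|_p\le\|\varrho\|_\gamma^{1/2}\|f\|_2$. We show below that $S:L^2(\Gamma)\to L^2(\Omega)$ is compact. By Lemma \ref{kernel}(c), $S^*\Delta u=-\varrho^{1/2}\partial_\nu u$. Since $\Delta:\V\to L^2(\Omega)$ is bijective, \eqref{weak} reads $\Delta u=\lambda SS^*\Delta u$. Therefore
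\begin{equation}\label{dual}
A(\tau)=N(\tau^{-1/2},S).
\end{equation}
This is the form of Fichera's principle used in \cite{Au}; see also \cite[Remark 2.4]{FPS}.

The next lemma is a form of the Bennett--Carl inequality \cite{Be,Ca}. We include its short proof.

\begin{lemma}\label{matrix}
Let $T$ map a Hilbert space into $\R^J$, with $\|Tf\|_{\ell^p}\le\|f\|$ for all $f$. Then, as an operator into $\ell^2$, it satisfies $\|T\|_{\Sch_{2\gamma}}\le C_p$.
\end{lemma}

\begin{proof}
Write $Tf_j=s_je_j$ with orthonormal systems $(f_j)$ and $(e_j)$. Apply the hypothesis to $\sum_j\pm s_j^\gamma f_j$ and average over the signs. Khintchine's inequality gives
\[
\sum_i\Big(\sum_js_j^{2\gamma+2}e_j(i)^2\Big)^{p/2}\le C_p\Big(\sum_js_j^{2\gamma}\Big)^{p/2}.
\]
We have $\sum_je_j(i)^2\le1$ and $\sum_ie_j(i)^2=1$. By concavity, the left side is at least $\sum_js_j^{(\gamma+1)p}=\sum_js_j^{2\gamma}$. As $p<2$, the lemma follows.
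\end{proof}

\begin{lemma}\label{schatten}
Let $F\subset\partial\Omega$ be compact, let $\varrho$ vanish off $F$, and put $E_t=\Omega\cap\{t/2<\delta_F<3t\}$. Then
\[
\|1_{E_t}S\|_{\Sch_{2\gamma}}^{2\gamma}\le Ct^{\gamma-d}\int_\Gamma\varrho^\gamma\,d\sigma .
\]
\end{lemma}

\begin{proof}
Cover $E_t$ by finitely many balls $B_i$ of radius $t/10$, centred in $E_t$, whose doubles have bounded overlap. Partition $E_t$, up to a null set, into sets $Q_i\subset B_i$ of positive volume $|Q_i|$. For any points $X_i\in Q_i$, \eqref{local} and $(L_p)$ give
\[
\sum_i|Sf(X_i)|^p\le Ct^{-n}\int_{\Omega\cap\{\delta<4t\}}|Sf|^p\le Ct^{-d}\|\varrho\|_\gamma^{p/2}\|f\|_2^p .
\]
Apply Lemma \ref{matrix} to $Tf=(|Q_i|^{1/2}Sf(X_i))_i$. We obtain
\[
\|T^*T\|_{\Sch_\gamma}\le Ct^{n-2d/p}\|\varrho\|_\gamma=Ct^{1-d/\gamma}\|\varrho\|_\gamma .
\]
If each $X_i$ is uniformly distributed in $Q_i$, the mean of $T^*T$ is $(1_{E_t}S)^*(1_{E_t}S)$. The triangle inequality in $\Sch_\gamma$ completes the proof.
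\end{proof}

Call a compact set $F\subset\partial\Omega$ \emph{thin} if, for all $t>0$, every $t/10$-separated subset of $Z_t=\Omega\cap\{t<\delta_F\le2t\}$ has at most $Ct^{-d}$ points. The whole boundary is thin, because $(L_p)$ with $f=1$ shows that $\Omega\cap\{\delta<3t\}$ has volume at most $Ct$.

\begin{lemma}\label{deep}
Let $F$ be thin, let $\varrho$ vanish off $F$, and let $\|\varrho\|_\gamma\le C_0$. Then, for $h>0$, $b\ge1$ and $0<\eta\le1$,
\[
N\big(\eta\sqrt h,\,1_{\{\delta_F>bh\}}S\big)\le C\eta^{-1}b^{1/2-d}h^{-d},
\]
where $C$ depends on $\varrho$ only through $C_0$ and $F$.
\end{lemma}

\begin{proof}
We iterate the inequalities of Poincar\'e and Caccioppoli, as in \cite{BH}. Cover $Z_t$ by at most $Ct^{-d}$ balls $B$ of radius $t/10$, centred in $Z_t$, whose doubles have bounded overlap. Then $2B\cap\Omega\subset E_t$.

Let $j\ge1$ be an integer, and let $u=Sf$ be extended by zero. For $0\le l<n$, cover $(1+l/n)B$, with bounded overlap, by $O(j)$ coordinate cubes of side $ctj^{-1/n}$, where $c$ is small. Require $u$ to have mean zero on each cube. Poincar\'e's inequality and \eqref{local} give
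\[
\|u\|_{L^2((1+l/n)B)}\le Cj^{-1/n}\|u\|_{L^2((1+(l+1)/n)B)} .
\]
Multiply these $n$ inequalities, square, and sum over the balls. It follows that $\|1_{Z_t}Sf\|\le Cj^{-1}\|1_{E_t}Sf\|$ for $f$ in a subspace of codimension at most $Cjt^{-d}$.

By Lemma \ref{schatten}, $\|1_{E_t}Sf\|\le C\sqrt t\,\|f\|$ on a subspace of codimension at most $t^{-d}$. Taking $j$ of the order of $\sqrt t/s$, we find
\[
N(s,1_{Z_t}S)\le Ct^{1/2-d}s^{-1}\qquad(0<s\le\sqrt t).
\]
Use this with $t=2^ibh$ and $s=2^{-i/4}\eta\sqrt h/10$ for $i\ge0$, and add the results by \eqref{fan}. The series $\sum_i2^{i(3/4-d)}$ converges, and the lemma follows.
\end{proof}

\begin{proposition}\label{CLR}
The operator $S$ is compact, and \eqref{clr} holds.
\end{proposition}

\begin{proof}
We use Cwikel's splitting \cite{Cw}. By homogeneity, assume $\|\varrho\|_r=1$. Fix $h>0$. Lemma \ref{deep} with $F=\partial\Omega$ gives $N(\sqrt h,1_{\{\delta>h\}}S)\le Ch^{-d}$.

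For $j\ge0$, let $\chi_j$ be the indicator of $\Omega\cap\{2^{-j-1}h<\delta\le2^{-j}h\}$, and let $\Gamma_j=\{2^j<\varrho\le2^{j+1}\}$. Then
\[
1_{\{\delta\le h\}}S=S'+\sum_{i\ge0}S_i,\qquad S'=\sum_j\chi_jS1_{\{\varrho\le2^j\}},\qquad S_i=\sum_j\chi_jS1_{\Gamma_{i+j}} .
\]
By $(L_2)$,
\[
\|S'f\|^2\le Ch\sum_j2^{-j}\int_{\{\varrho\le2^j\}}\varrho f^2\,d\sigma\le Ch\|f\|^2 .
\]
Each $S_i$ is an orthogonal direct sum. Since $r>\gamma$ and $r\ge d$, Lemma \ref{schatten} gives
\[
\|S_i\|_{\Sch_{2\gamma}}^{2\gamma}\le C\sum_j(2^{-j}h)^{\gamma-d}\,2^{-(i+j)(r-\gamma)}\int_{\Gamma_{i+j}}\varrho^r\,d\sigma\le Ch^{\gamma-d}2^{-i(r-\gamma)} .
\]
Thus $\|\sum_iS_i\|_{\Sch_{2\gamma}}^{2\gamma}\le Ch^{\gamma-d}$. Hence $S$ is bounded, and \eqref{fan} gives $N(C\sqrt h,S)\le Ch^{-d}$ for all $h>0$. This proves compactness and, by \eqref{dual}, the estimate \eqref{clr}.
\end{proof}

\section{The Poisson kernel near a typical boundary point}

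Fix $x\in\Gamma$, take the coordinates in \eqref{tangent}, and dilate them by $1/h$. A subscript $h$ marks the dilated objects. Thus $\Omega_h=h^{-1}\Omega$, the metric $g_h(X)=g(hX)$ tends locally uniformly to the Euclidean one, and
\[
\sigma_h(E)=h^{-d}\sigma(hE),\qquad k_h(X,y)=h^dk(hX,hy).
\]
A function $\psi$ on $\Gamma$ becomes $\psi_h(y)=\psi(hy)$. We write $B_R$ for the Euclidean ball centred at $0$, and $\R^d$ for the plane $\{X_n=0\}$.

By \eqref{tangent}, the set $\Gamma$ is countably rectifiable \cite[Chapter 15]{Ma}. Hence, by \cite[Chapter 16]{Ma} and Lebesgue's differentiation theorem, for every $\psi\in L^1(\Gamma)$ and almost every $x$,
\begin{equation}\label{blow}
\sigma_h\rightharpoonup dy|_{\R^d},\qquad\int_{B_R}|\psi_h-\psi(x)|\,d\sigma_h\to0\quad\text{for all }R,\qquad\text{as }h\to0 .
\end{equation}
Let $K(X,y)=c_nX_n|X-y|^{-n}$, with $c_n=2/(n\omega_n)$, be the Poisson kernel of the half-space $\R^n_+$.

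\begin{proposition}\label{poisson}
For almost every $x\in\Gamma$, all $X\in\R^n_+$ and all $R>0$,
\[
\int_{B_R}|k_h(X,y)-K(X,y)|\,d\sigma_h(y)\to0\qquad\text{as }h\to0 .
\]
\end{proposition}

\begin{proof}
Let $v\in\V$ solve $\Delta v=-1$. Then $v\ge0$, and $\kappa:=\partial_\nu v=\int_\Omega k(X,\cdot)\,dV(X)$ belongs to $L^2(\Gamma)$. The kernel $k(X,\cdot)$ is continuous in $X$, so for every $X$ it vanishes almost everywhere on $Z=\{\kappa=0\}$. Let $x$ satisfy \eqref{blow} for $\psi=\kappa$ and $\psi=1_Z$. Below, gradients and volume integrals with subscript $h$ refer to $g_h$.

\emph{Step 1: $\kappa(x)>0$.} Take $\phi\in C_c^\infty(B_4)$ with $0\le\phi\le1$ and $\phi=1$ on $B_3$. The function $P_h\phi$, extended by $1$, is a non-negative supersolution in $B_3$. For small $h$ it equals $1$ on $B(-e_n,1/2)$. The weak Harnack inequality gives $P_h\phi(e_n)\ge c>0$. On the other hand, \eqref{kbound} gives $P_h\phi(e_n)\le C\sigma_h(B_4\setminus Z_h)^{1/p}$, and this tends to $0$ if $x\in Z$. So $x\notin Z$.

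\emph{Step 2: the blow-up of $v$.} Put $v_h(X)=v(hX)/h$, extended by zero. By \eqref{green}, for compactly supported Lipschitz $\phi$,
\begin{equation}\label{torsion}
\int\nabla v_h\cdot\nabla\phi=h\int_{\Omega_h}\phi-\int\kappa_h\phi\,d\sigma_h .
\end{equation}
Fix $R\ge2$. In $B_{4R}$ write $v_h=H_h+W_h-U_h$. Here $H_h\ge0$ is harmonic with the boundary values of $v_h$. The functions $W_h,U_h\in H^1_0(B_{4R})$ are non-negative and satisfy $-\Delta W_h=h1_{\Omega_h}$ and $-\Delta U_h=\kappa_h\sigma_h$.

We have $W_h\le C_Rh$. Testing the equation for $U_h$ with the bounded solution of $-\Delta\phi=1$ in $H^1_0(B_{4R})$ gives
\[
\int U_h\le C_R\int_{B_{4R}}\kappa_h\,d\sigma_h\le C_R .
\]
On $B(-e_n,1/2)$ we have $v_h=0$, and so $H_h\le U_h$. Harnack's inequality gives $H_h\le C_R$ on $B_{2R}$, whence $0\le v_h\le C_R$ there. Since $-\Delta v_h\le h$, Caccioppoli's inequality bounds $v_h$ in $H^1(B_R)$.

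Any weak limit $v_0$ vanishes on the lower half-space. By \eqref{blow} and \eqref{torsion}, $v_0-\kappa(x)X_n^+$ is harmonic in $\R^n$, so it is zero. Thus
\begin{equation}\label{vlimit}
v_h\to\kappa(x)X_n^+\qquad\text{weakly in }H^1_{\rm loc}(\R^n)\text{ and strongly in }L^2_{\rm loc}(\R^n).
\end{equation}

\emph{Step 3: arbitrary bounded data.} Let $f_h$ be any Lipschitz functions supported in $B_R$ with $|f_h|\le1$. No bound on their Lipschitz constants is assumed. Put $u_h=P_hf_h$. Along a subsequence, $f_h\sigma_h\rightharpoonup f\,dy|_{\R^d}$ with $|f|\le1$. Along a further subsequence, $u_h\to u$ locally uniformly in $\R^n_+$ and weakly in $H^1_{\rm loc}(\R^n_+)$. The limit $u$ is bounded and harmonic, so it is the Poisson integral of some $\tilde f\in L^\infty(\R^d)$. We claim that $\tilde f=f$.

Let $\phi\in C_c^\infty(\R^n)$. Use \eqref{torsion} with $f_h\phi$, test $-\Delta v_h=h$ with $(u_h-f_h)\phi\in H^1_0(\Omega_h)$, and test $\Delta u_h=0$ with $v_h\phi$. Combining the three identities gives
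\begin{equation}\label{identity}
\int f_h\phi\,\kappa_h\,d\sigma_h=\int_{\Omega_h}(v_h\nabla u_h-u_h\nabla v_h)\cdot\nabla\phi+h\int_{\Omega_h}u_h\phi .
\end{equation}
Testing $\Delta u_h=0$ with $u_hv_h^2\eta^2$, where $\eta$ is a cut-off, gives
\[
\int v_h^2\eta^2|\nabla u_h|^2\le4\int|\nabla(v_h\eta)|^2 .
\]
So the field $v_h\nabla u_h-u_h\nabla v_h$, extended by zero, is bounded in $L^2_{\rm loc}(\R^n)$. By \eqref{vlimit}, its weak limit is $\kappa(x)(X_n\nabla u-ue_n)$ in $\R^n_+$ and $0$ in the lower half-space. Pass to the limit in \eqref{identity}, using \eqref{blow} on the left, and divide by $\kappa(x)$. Since $X_n\nabla u-ue_n$ is divergence free, we get
\[
\int_{\R^d}f\phi=\int_{\R^n_+}(X_n\nabla u-ue_n)\cdot\nabla\phi=\lim_{t\to0}\int_{\{X_n=t\}}(u-t\,\partial_nu)\phi=\int_{\R^d}\tilde f\phi .
\]
The last step holds because $t\,\partial_nu(\cdot,t)$ is the convolution of $\tilde f$ with an integrable kernel of mean zero at scale $t$. The claim is proved.

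It follows that $u_h(X)$ and $\int K(X,y)f_h(y)\,d\sigma_h(y)$ have the same limit. The argument applies to every sequence $h\to0$. Hence $\int(k_h-K)(X,y)f_h(y)\,d\sigma_h(y)\to0$ for every choice of the $f_h$. Taking $f_h$ that almost attain the $L^1(B_R,\sigma_h)$ norm proves the proposition.
\end{proof}

\section{Asymptotic distribution of eigenvalues for special weights}

In this section $\varrho$ is bounded and vanishes off a compact set $F\subset\Gamma$ such that
\begin{equation}\label{ahlfors}
C^{-1}t^d\le\sigma(B(x,t))\le Ct^d\qquad(x\in F,\ 0<t\le1).
\end{equation}
A $t$-separated subset of $F$ has at most $Ct^{-d}$ points, so $F$ is thin.

\begin{proposition}\label{special}
Formula \eqref{weyl} holds for such weights.
\end{proposition}

\subsection{An explicit kernel}
Fix $0<a<1<b$ and $R>b$. Let $\theta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,R]$ and to $0$ on $[2R,\infty)$. Let $\chi_h$ be the indicator of $\Omega\cap\{ah<\delta_F\le bh\}$. For $y\in F$, put
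\[
\tilde k(X,y)=c_n\frac{\delta_F(X)}{\dist(X,y)^n}\,\theta\Big(\frac{\dist(X,y)}h\Big).
\]
Let $T_h:L^2(F)\to L^2(\Omega)$ be the operator with kernel $h^{-1/2}\chi_h(X)\tilde k(X,y)\varrho(y)^{1/2}$.

Call $x\in F$ \emph{typical} if Proposition \ref{poisson} holds at $x$ and \eqref{blow} holds for $\psi=1_F$ and $\psi=\varrho$. Almost every point of $F$ is typical. At such a point, \eqref{tangent} and \eqref{blow} give $\dist(X,F_h)\to|X_n|$ locally uniformly. Hence, for almost every $X\in\R^n$,
\begin{equation}\label{modellimit}
\chi_h(hX)\to1_{\{a<X_n<b\}}.
\end{equation}
Moreover, $\tilde k_h(X,y):=h^d\tilde k(hX,hy)$ satisfies
\begin{equation}\label{modellimit2}
\tilde k_h(X,y)-K(X,y)\theta(|X-y|)\to0,
\end{equation}
uniformly for $y\in F_h$ and for $X$ in compact subsets of $\R^n_+$.

\begin{lemma}\label{HS}
With a constant $C$ independent of $R$,
\[
\limsup_{h\to0}h^d\,\|h^{-1/2}\chi_hS-T_h\|_{\Sch_2}^2\le CR^{p-2}.
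\]
\end{lemma}

\begin{proof}
For $X$ with $\chi_h(X)=1$, put $e=k(X,\cdot)-\tilde k(X,\cdot)$ on $F$ and $\Psi_h(X)=h^d\|e\|_{L^2(F)}^2$. By \eqref{kbound} and \eqref{ahlfors}, $\|e\|_1\le C$ and $\|e\|_q\le Ch^{-d/p}$, uniformly in $R$. H\"older's inequality gives
\[
\Psi_h(X)\le h^d\|e\|_1^{2-p}\|e\|_q^p\le C\|e\|_1^{2-p}\le C .
\]
Blow up at a typical point, and let $a<X_n<b$. Both $k_h(X,\cdot)$ and $K(X,\cdot)|_{\R^d}$ have total mass one. So Proposition \ref{poisson} also shows that the mass of $k_h(X,\cdot)$ outside a large ball is asymptotically small. With \eqref{modellimit2} this gives
\[
\limsup_{h\to0}\|k_h(X,\cdot)-\tilde k_h(X,\cdot)\|_{L^1(F_h,\sigma_h)}\le\int_{\R^d\setminus B(X,R)}K(X,y)\,dy\le\frac{Cb}R .
\]
Hence $\limsup_{h\to0}\Psi_h(hX)\le CR^{p-2}$.

By \eqref{ahlfors}, $\sigma(B(X,2bh))\ge ch^d$ when $\chi_h(X)=1$ and $h$ is small. Therefore
\[
h^d\|h^{-1/2}\chi_hS-T_h\|_{\Sch_2}^2\le\frac Ch\int\chi_h\Psi_h\le C\int_\Gamma\Big(h^{-n}\int_{B(x,2bh)}\chi_h\Psi_h\Big)d\sigma(x).
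\]
The bracket is uniformly bounded. It is eventually zero if $x\notin F$, and its upper limit is at most $CR^{p-2}$ if $x$ is typical. Fatou's lemma completes the proof.
\end{proof}

\subsection{Traces of powers}
For $y\in\R^d$ put $\Phi_t(y)=K(te_n,y)\,\theta(|te_n-y|)$, and define
\[
\beta(\xi)=\int_a^b|\widehat{\Phi_t}(\xi)|^2\,dt .
\]
This is a bounded integrable function on $\R^d$. Let $\mathfrak m$ be the measure $(2\pi)^{-d}d\sigma\,d\xi$ on $F\times\R^d$.

\begin{lemma}\label{moments}
For every $s>0$,
\[
\mathfrak m\{\varrho\beta>s^2\}\le\liminf_{h\to0}h^dN(s,T_h)\le\limsup_{h\to0}h^dN(s,T_h)\le\mathfrak m\{\varrho\beta\ge s^2\}.
\]
\end{lemma}

\begin{proof}
The kernel of $T_h^*T_h$ is $\varrho(y)^{1/2}L_h(y,z)\varrho(z)^{1/2}$, where
\[
L_h(y,z)=h^{-1}\int\chi_h(X)\,\tilde k(X,y)\,\tilde k(X,z)\,dV(X).
\]
We have $0\le L_h\le Ch^{-d}$, and $L_h(y,z)=0$ if $\dist(y,z)>4Rh$. By \eqref{ahlfors} and Schur's test, $\|T_h\|$ is bounded as $h\to0$. For $m\ge1$, with $y_{m+1}=y_1$,
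\[
h^d\operatorname{tr}(T_h^*T_h)^m=\int_F\Big(h^d\int_{F^{m-1}}\prod_{i=1}^m\varrho(y_i)L_h(y_i,y_{i+1})\,d\sigma(y_2)\cdots d\sigma(y_m)\Big)d\sigma(y_1).
\]
The bracket is uniformly bounded, by \eqref{ahlfors}. Blow up at a typical point $y_1=x$, and let primes denote projection to $\R^d$. By \eqref{modellimit} and \eqref{modellimit2},
\[
h^dL_h(hy,hz)-L(y'-z')\to0,\qquad\text{where }L=\int_a^b\Phi_t*\Phi_t\,dt,
\]
uniformly for $y,z$ in $F_h$ and in a bounded set. The function $L$ is continuous and compactly supported, and $\widehat L=\beta$. By \eqref{blow}, the bracket tends to
\[
\varrho(x)^mL^{*m}(0)=\varrho(x)^m(2\pi)^{-d}\int_{\R^d}\beta^m\,d\xi .
\]
So $h^d\operatorname{tr}(T_h^*T_h)^m\to\int(\varrho\beta)^m\,d\mathfrak m$ for all $m\ge1$.

By Weierstrass' theorem, $h^d\operatorname{tr}\phi(T_h^*T_h)\to\int\phi(\varrho\beta)\,d\mathfrak m$ whenever $\phi(\mu)/\mu$ is continuous on $[0,\infty)$. Approximating the indicator of $[s^2,\infty)$ from above and below gives the lemma.
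\end{proof}

\begin{proof}[Proof of Proposition \ref{special}]
By \eqref{dual}, $A(1/h)=N(1,h^{-1/2}S)$. Write
\[
h^{-1/2}S=T_h+h^{-1/2}1_{\{\delta_F\le ah\}}S+h^{-1/2}1_{\{\delta_F>bh\}}S+(h^{-1/2}\chi_hS-T_h).
\]
Fix $0<\eta<1/4$. By $(L_2)$, the second term has norm at most $C\sqrt a$, which is less than $\eta$ for small $a$. Apply Lemma \ref{deep} to the third term, Lemma \ref{HS} to the fourth, and Lemma \ref{moments} to the first. By \eqref{fan},
\begin{align*}
\limsup_{h\to0}h^dA(1/h)&\le\mathfrak m\{\varrho\beta\ge(1-3\eta)^2\}+\mathcal E,\\
\liminf_{h\to0}h^dA(1/h)&\ge\mathfrak m\{\varrho\beta>(1+3\eta)^2\}-\mathcal E,
\end{align*}
where $\mathcal E=C\eta^{-1}b^{1/2-d}+C_{a,b}\,\eta^{-2}R^{p-2}$.

As $R\to\infty$, Plancherel's theorem shows that $\beta\to\beta_{a,b}:=\int_a^be^{-2t|\xi|}\,dt$ in $L^1(\R^d)$. So we may replace $\beta$ by $\beta_{a,b}$ and $3\eta$ by $4\eta$, and drop the second term of $\mathcal E$. As $a\to0$ and $b\to\infty$, the first term of $\mathcal E$ tends to zero and $\beta_{a,b}$ increases to $1/(2|\xi|)$. Finally,
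\[
\mathfrak m\Big\{\frac{\varrho}{2|\xi|}>\mu\Big\}=\mathfrak m\Big\{\frac{\varrho}{2|\xi|}\ge\mu\Big\}=\frac{\omega_d}{(4\pi\mu)^d}\int_\Gamma\varrho^d\,d\sigma .
\]
Letting $\eta\to0$ proves \eqref{weyl}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{general}]
The bound \eqref{clr} is Proposition \ref{CLR}. By \eqref{blow}, $t^{-d}\sigma(B(x,t))\to\omega_d$ for almost every $x$. Egorov's theorem gives compact sets $F\subset\Gamma$ that satisfy \eqref{ahlfors}, on which $\varrho$ is bounded, and for which $\|\varrho1_{\Gamma\setminus F}\|_r$ is as small as we please. Let $A_F$ be the counting function for the weight $\varrho1_F$. Since $S=S1_F+S1_{\Gamma\setminus F}$, \eqref{fan} and \eqref{clr} give, for $0<\eta<1$,
\[
A_F(\tau)\le A(\tau)\le A_F\big((1-\eta)^{-2}\tau\big)+C\eta^{-2d}\|\varrho1_{\Gamma\setminus F}\|_r^d\,\tau^d .
\]
Divide by $\tau^d$ and apply Proposition \ref{special}. Then let $F$ exhaust $\Gamma$, and let $\eta\to0$.
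\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
By Lemma \ref{lip}, Theorem \ref{general} applies with any $r_0\ge n-1$ such that $r_0>p/(2-p)$. On a $C^1$ domain $p$ can be taken arbitrarily close to $1$, and then $p/(2-p)$ is arbitrarily close to $1$. This proves the theorem. The corollary follows from \eqref{weyl} and the inequalities $A(\lambda_k-1)<k\le A(\lambda_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We take $\Omega=G\times\mathbb T^{n-2}$, where $\mathbb T=\R/2\pi\mathbb Z$ and $G$ is a parallelogram with many thin spikes removed near one corner. The mechanism is that a spike of height $t$ and half-angle $\alpha$ produces an eigenvalue at most $C\alpha/t$, while adding only about $2t$ to the perimeter. We write $z=x_1+ix_2$ for the variable in $\R^2$.

\emph{Step 1: one spike.} For small $\alpha>0$, let $\mathcal T_\alpha$ be the closed triangle with vertices $i$ and $\pm\tan\alpha$. Let $\Sigma_\alpha$ be the union of its two slanted sides. On the upper half-plane slit along $(0,i]$, the function
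\[
Y(z)=\operatorname{Re}\big(-(z^2+1)\big)^{\alpha-1/2}
\]
is positive and harmonic. On $\Sigma_\alpha$ we have $|\arg(-(z^2+1))|\ge\pi-C\alpha$. So $Y\le C\alpha|z-i|^{\alpha-1/2}$ there, and $\int_{\Sigma_\alpha}Y^2\le C\alpha$.

Put $Y_\alpha(z)=Y((1+\epsilon)z)$, with $\epsilon=\epsilon(\alpha)>0$ small. This function is smooth on the closure of $\R^2_+\setminus\mathcal T_\alpha$. As $\epsilon\to0$ it tends to $Y$ in $L^2(\Sigma_\alpha)$, by dominated convergence, because $|(1+\epsilon)z-i|\ge c\alpha|z-i|$ on $\Sigma_\alpha$. We can therefore arrange that
\begin{equation}\label{spike}
\begin{gathered}
\int_{\Sigma_\alpha}Y_\alpha^2\le C\alpha,\qquad Y_\alpha(2i)\ge\tfrac12,\qquad Y_\alpha\le\pi\alpha\ \text{ on the real axis},\\
Y_\alpha(z)\le(|z|^2-1)^{-1/4}\quad\text{for }|z|\ge2 .
\end{gathered}
\end{equation}
The norm of $Y_\alpha$ in $L^2$ of any fixed half-disc is bounded uniformly in $\alpha$. Fix $\rho$ with $(\rho^2-1)^{-1/4}\le1/8$.

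\emph{Step 2: the domain.} Let $D$ be the open parallelogram with vertices $0$, $4$, $4i$ and $-4+4i$. Let $M\ge2\rho$ and $j_0$ be large absolute constants. For $j\ge j_0$ put $\ell_j=2^{-j}$ and $\alpha_j=j\ell_j$. Divide the integers $j\ge j_0$ into consecutive finite blocks $\mathcal J_1,\mathcal J_2,\dots$ with $\sum_{j\in\mathcal J_m}1/j\ge m$. For $j\in\mathcal J_m$ put $t_j=h_m\alpha_j$. Here $h_m\in(0,1/m)$ is so small that, for all $j\in\mathcal J_m$,
\[
t_j\le\frac{\ell_j}{100M},\qquad\Lambda(t)\ge\frac1{\alpha_j}\quad\text{for }t\le t_j .
\]
One more smallness condition on $h_m$ appears in Step 4. The $j$-th \emph{group} of spikes consists of the triangles $x+t_j\mathcal T_{\alpha_j}$, where $x$ runs through the points of $\ell_j+Mt_j\mathbb Z$ in $[\ell_j,3\ell_j/2]$. Let $G$ be $D$ with all spikes removed.

The $j$-th group has between $1/(2Mjh_m)$ and $1/(Mjh_m)$ spikes, with total perimeter at most $C\ell_j$. So $\partial G$ has finite length. Away from $0$ it is locally a Lipschitz polygon. Near $0$ it is the graph of $\psi=\max(0,-x_1)+\sum_j\psi_j$, where the $\psi_j$ have disjoint supports and
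\[
|\psi_j(x)-\psi_j(y)|\le\min\big(t_j,|x-y|/\alpha_j\big)\le|x-y|\Lambda(|x-y|).
\]
This proves (i).

\emph{Step 3: compactness.} Let $u\in\V$ with $\|\Delta u\|=1$. Let $U\in H^1_0(D\times\mathbb T^{n-2})$ solve $-\Delta U=1_\Omega|\Delta u|$. Then $|u|\le U$, and $\|U\|_{H^2}\le C$ because $D$ is convex. In affine coordinates $\xi_1,\xi_2$ along the two sides of $D$ at $0$, two applications of Hardy's inequality give
\[
\int_\Omega\frac{u^2}{|z|^4}\le C\int\frac{U^2}{\xi_1^2\xi_2^2}\le C\int|\partial_{\xi_1}\partial_{\xi_2}U|^2\le C .
\]
Hence the numbers
\[
e_j^2=\int_{\Omega\cap\{\ell_j/4<|z|<8\ell_j\}}\big(|\Delta u|^2+|z|^{-4}u^2\big)
\]
satisfy $\sum_je_j^2\le C$.

Let $w=\eta_ju$, where $\eta_j$ is a cut-off at scale $\ell_j$, supported in $\{\ell_j/2\le|z|\le4\ell_j\}$ and equal to $1$ on $\{\ell_j\le|z|\le2\ell_j\}$. Caccioppoli's inequality gives $\|\Delta w\|\le Ce_j$, and Poincar\'e's inequality gives $\|\nabla w\|\le C\ell_je_j$. Near the support of $w$, the boundary is a graph with Lipschitz constant $L\le C/\alpha_j$. Above such a graph the Rellich--Ne\v cas inequality \cite[Chapter 5]{Ne} states that
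\[
\int(\partial_\nu w)^2\,d\sigma\le2\sqrt{1+L^2}\,\|\Delta w\|\,\|\nabla w\| .
\]
The right side is at most $Ce_j^2/j$. Summing over $j\ge J$, we get
\begin{equation}\label{tail}
\int_{\partial\Omega\cap\{0<|z|<2^{-J}\}}(\partial_\nu u)^2\,d\sigma\le C/J .
\end{equation}

Away from $z=0$, the domain agrees with a Lipschitz domain. By a cut-off and Theorem \ref{main}, the map $u\mapsto1_{\{|z|\ge2^{-J}\}}\partial_\nu u$ is compact from $\V$ to $L^2(\partial\Omega)$. With \eqref{tail}, it follows that $\partial_\nu$ is compact. Formula \eqref{green} holds for $f$ vanishing near $z=0$. It extends to all Lipschitz $f$, because cut-offs of shrinking neighbourhoods of $\{z=0\}$ have bounded Dirichlet integrals. This proves (ii). As in Lemma \ref{kernel}(c), we have $\partial_\nu u=-P^*\Delta u$, so \eqref{dual} holds with $S=P$.

\emph{Step 4: many eigenvalues.} Fix $m$ and put $h=h_m$. Enumerate by $\iota$ the spikes of all groups $j\in\mathcal J_m$. There are at least $m/(2Mh)$ of them. Denote their centres, heights and half-angles by $x_\iota$, $t_\iota$ and $\alpha_\iota=t_\iota/h$, and put $X_\iota=x_\iota+2it_\iota$.

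Let $Y_\iota(z)=Y_{\alpha_\iota}((z-x_\iota)/t_\iota)$. Define $f_\iota=(Y_\iota-\pi\alpha_\iota)^+$ on the slanted sides of the $\iota$-th spike, and $f_\iota=0$ on the rest of $\partial G$. This function is continuous, and \eqref{spike} gives
\begin{equation}\label{fnorm}
\|f_\iota\|_{L^2(\partial G)}^2\le C\alpha_\iota t_\iota=Ct_\iota^2/h .
\end{equation}
Let $\zeta\in\mathbb Z^{n-2}$ with $|\zeta|\le1/h$, and let $x''$ be the variable in $\mathbb T^{n-2}$. Then $P(f_\iota e^{i\zeta\cdot x''})=u_\iota e^{i\zeta\cdot x''}$, where $\Delta u_\iota=|\zeta|^2u_\iota$ in $G$ and $u_\iota=f_\iota$ on $\partial G$. The maximum principle gives $0\le u_\iota\le Y_\iota$.

The half-disc of radius $\rho t_\iota$ about $x_\iota$ meets no other spike. Rescale it to radius $\rho$ and remove the spike. If $j_0$ is large, \eqref{spike} shows that $Y_\iota-u_\iota\le1/8$ on the boundary of this region. Inside it, $-\Delta(Y_\iota-u_\iota)\le|\zeta|^2t_\iota^2Y_\iota\le\alpha_\iota^2Y_\iota$. Thus
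\[
u_\iota(X_\iota)\ge\tfrac12-\tfrac18-C\alpha_\iota^2\ge\tfrac14 .
\]
Next, $u_\iota$ is subharmonic and at most $1$ on the semicircle $|z-x_\iota|=2t_\iota$, and it vanishes on $\partial G$ outside that semicircle. Comparison with the harmonic measure of the semicircle in the half-plane gives
\[
0\le u_\iota(X_l)\le\frac{Ct_\iota t_l}{|x_\iota-x_l|^2}\qquad(l\ne\iota).
\]

Consider the matrix with entries $t_l\,u_\iota(X_l)/t_\iota$. Its diagonal entries are at least $1/4$. The off-diagonal entries within one group have row and column sums at most $CM^{-2}$. The entries between different groups are at most $C_mh^2$, and there are at most $C_m/h$ spikes, where $C_m$ depends only on $\mathcal J_m$. So for $M$ large and $h_m$ small, Schur's test bounds the off-diagonal part by $1/8$ in norm.

Let $u=\sum_\iota c_\iota u_\iota$. The function $|u|^2$ is subharmonic, and the discs $B(X_l,t_l/2)$ are disjoint and contained in $G$. Together with \eqref{fnorm}, this gives
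\[
\int_G|u|^2\ge c\sum_lt_l^2|u(X_l)|^2\ge c\sum_\iota t_\iota^2|c_\iota|^2\ge ch\Big\|\sum_\iota c_\iota f_\iota\Big\|_{L^2(\partial G)}^2 .
\]
Different values of $\zeta$ give orthogonal functions, both on $\partial\Omega$ and in $\Omega$, and there are at least $ch^{2-n}$ such values. By the min-max principle,
\[
A(C/h_m)\ge c\,m\,h_m^{1-n},
\]
with $c$ and $C$ independent of $m$. This proves (iii).
\end{proof}

\begin{remark}
The exponent $r_0=n-1$ in Theorem \ref{main} cannot be lowered, since the right side of \eqref{weyl} must be finite. On Lipschitz domains, $r_0$ must depend on $\Omega$. Indeed, in a plane polygon with an angle $\vartheta\in(\pi,2\pi)$ at $0$, the solution of $\Delta v=-1$ in $\V$ has $\partial_\nu v\asymp|y|^{\pi/\vartheta-1}$ near $0$. So $\int\varrho(\partial_\nu v)^2\,d\sigma=\infty$ for some $\varrho\in L^{\vartheta/(2\pi-\vartheta)}$, and this exponent tends to infinity as $\vartheta\to2\pi$.

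Concerning the metric, $\partial_\nu v$ is a function only if harmonic measure is absolutely continuous. For divergence form operators, the square Dini condition is the sharp condition on the modulus of continuity that ensures this \cite{FJK}.
\end{remark}

\begin{remark}
Theorem \ref{general} also covers domains that are not locally graphs. Let $\Omega\subset\R^n$ be a bounded corkscrew domain with Ahlfors regular boundary, almost all of whose boundary points are tangent points. Suppose that the $L^2$ Dirichlet problem is solvable. Then the $L^p$ problem is solvable for some $p<2$ \cite[Theorem 9.2 and Remark 9.3]{MT}, and $(L_p)$ follows by Fubini's theorem. Hence \eqref{weyl} holds on $\Omega$ for every bounded non-negative weight.
\end{remark}

\end{document}
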